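# Unbounded Spin Squeezing with Itinerant Dipoles: A Proof for Shallow Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of fermionic dipoles in an infinite chain have found somewhat more than 5 dB of spin squeezing in shallow lattices, about 3 dB more than in deep ones. We prove that neither figure has a ceiling. When tunneling is much faster than interactions and two-body loss, the exact squeezing parameter converges to the ideal one-axis twisting curve. This holds in the thermodynamic limit, at every filling and for either sign of the interactions. With a constant transverse drive, the squeezing parameter falls as a power of the ratio of interactions to tunneling, within a logarithmic number of interaction times. The frozen nearest-neighbor chain at filling $f$ instead obeys $\xi^2\ge(1-f)/(1+f)$ under any global pulse sequence. We also prove scalable squeezing with the full $1/r^3$ interaction in finite chains and square lattices, for tunneling that grows with system size. The mechanism is the dispersion of excitations and requires no superexchange.

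---

Spin squeezing reduces the projection noise of a Ramsey measurement [1,2]. It has now been produced by dipolar exchange in Rydberg arrays [3], magnetic atoms [4] and molecules [5]. For pinned spins, large squeezing is attributed to spin-aligning exchange or to easy-plane order [6,7]. Engineered Heisenberg couplings are predicted to give power-law gains, up to the Heisenberg limit, even in chains [8,9]. These predictions rest on spin-wave theory and numerics, and the engineered couplings slow the squeezing down [9].

Particle motion offers another route. Spin models in mode space predict strong squeezing in Fermi gases, assuming that the motional modes stay frozen [10,11]. The work closest to ours is by Wellnitz, Mamaev, Bilitewski and Rey [12], who simulated the full motion and loss of dipoles in an infinite chain. They found more than 5 dB in shallow lattices and attributed the advantage over deep lattices to superexchange. Douglas *et al.* [4] then measured 7.1 dB with pinned erbium atoms. They also saw that fast tunneling brings a dilute, finite cloud close to one-axis twisting, which they interpreted as motional averaging. None of these results determines how much squeezing survives in an infinite, randomly filled, lossy system.

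Here we show that arbitrarily much survives. For the master equation and initial state of Ref. [12], we bound the distance between the exact squeezing and ideal collective twisting, uniformly in the length of the chain. We also bound the squeezing of the frozen chain, so the advantage of shallow over deep lattices is itself unbounded. To our knowledge, this is the first proof of unbounded squeezing for itinerant particles with short-range interactions.

*Model ---* We consider spin-1/2 fermions $b_{j\sigma}$ on a periodic lattice $\Lambda$, either a ring of $L\ge3$ sites or an $L\times L$ square lattice. With $\hbar=1$,

$$H=-J\sum_{\langle jk\rangle,\sigma}(b^\dagger_{j\sigma}b_{k\sigma}+\text{h.c.})+U\sum_j n_{j\uparrow}n_{j\downarrow}+\frac12\sum_{j,\,r\ne0}V_r\,(s^x_js^x_{j+r}+s^y_js^y_{j+r})+\Omega S^x .\tag{1}$$

Here $V_r=V_{-r}$, $S^\alpha=\sum_js_j^\alpha$, and $\Omega$ is an optional resonant drive. Pairs are lost through $\ell_j=b_{j\downarrow}b_{j\uparrow}$:

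$$\dot\rho=-i[H,\rho]+\Gamma\sum_j\Big(\ell_j\rho\ell_j^\dagger-\tfrac12\{\ell_j^\dagger\ell_j,\rho\}\Big).\tag{2}$$

Initially, each site independently holds one $x$-polarized particle with probability $f$ and is otherwise empty. The *nearest-neighbor chain* has $V_{\pm1}=V_\perp$ and no other $V_r$. At $\Omega=0$ and $L=\infty$ it is the model of Ref. [12] with spin-independent tunneling.

The dynamics and the initial state are invariant under a $\pi$ rotation about $x$, so $\langle S^y\rangle=\langle S^z\rangle=0$. With $\mathbf S=(S^y,S^z)$ and particle number $N$, the Wineland parameter is

$$\xi^2=\frac{\langle N\rangle\,\min_{|\mathbf n|=1}\langle(\mathbf n\cdot\mathbf S)^2\rangle}{\langle S^x\rangle^2}.\tag{3}$$

We define an interaction scale, a small parameter and a twisting rate by

$$\lambda=\sum_r|V_r|+|U|+\Gamma+|\Omega|,\qquad \epsilon=\frac{\lambda}{J},\qquad \chi=\frac f2\sum_rV_r .$$

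For the nearest-neighbor chain, $\chi=fV_\perp$. Ideal twisting of infinitely many spins is the linear flow

$$\dot{\mathbf S}=A\mathbf S,\qquad A=\begin{pmatrix}0&-(\chi+\Omega)\\ \Omega&0\end{pmatrix}.\tag{4}$$

It gives $\xi=\sigma(t)$, where $\sigma(t)\le1$ is the smaller singular value of $e^{At}$.

*Unbounded squeezing in shallow lattices ---* Our main result compares Eq. (2) with Eq. (4).

**Theorem 1.** There is an absolute constant $C$ such that, for all $0<f\le1$, all couplings with $0<\epsilon\le1$, and all $t\ge0$,

$$|\xi(t)-\sigma(t)|\le\frac Cf\,e^{C\lambda t}\,\eta\tag{5}$$

whenever the right side is at most 1. The lost fraction of particles and the loss of contrast obey the same bound. One may take:

- **(a)** $\eta=\sqrt\epsilon\,\ln^2(2/\epsilon)$ for the nearest-neighbor chain with any $L\ge1/\epsilon$, including $L=\infty$.
- **(b)** $\eta=(L^{-1/2}+\epsilon L^{1/2})\ln^2L$ for a ring with arbitrary $V_r$.
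- **(c)** $\eta=L^{-1/11}$ for a square lattice with arbitrary $V_r$ and $1/\epsilon\ge L^{12/11}$.

The proof is in Appendices A–E. To read off the consequences, fix $f$ and all couplings except $J$, with $\chi\ne0$, and let $\eta$ be small.

Without a drive,

$$\sigma(t)=\sqrt{1+\chi^2t^2/4}-|\chi|t/2\le\frac1{|\chi|t}.$$

At $t=\ln(1/\eta)/(2C\lambda)$ the error in Eq. (5) is $C\sqrt\eta/f$. The unmodified protocol of Ref. [12] therefore reaches

$$\xi^2=O\!\left(\frac1{\ln^{2}(J/\lambda)}\right)\longrightarrow0\qquad(L=\infty,\ J\to\infty).\tag{6}$$

A drive $\Omega=-\chi/2$ realizes twist-and-turn dynamics, known for collective spins [13] and studied for pinned dipoles in Ref. [14]. It gives $\sigma=e^{-|\chi|t/2}$. Set

$$t_*=\frac{2\ln(1/\eta)}{2C\lambda+|\chi|},\qquad\kappa=\frac{|\chi|}{2C\lambda+|\chi|}.$$

Then $\sigma(t_*)=e^{C\lambda t_*}\eta=\eta^\kappa$, so $\xi(t_*)\le(1+C/f)\eta^\kappa$. In the infinite chain this is a power law:

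$$\xi^2(t_*)\le(1+C/f)^2\,\big[\epsilon\ln^4(2/\epsilon)\big]^{\kappa}.\tag{7}$$

In both protocols the contrast tends to one and the lost fraction tends to zero, although $\Gamma t\to\infty$ for any $\Gamma>0$.

Cases (b) and (c) include the full $1/r^3$ interaction, for which $\lambda$ stays bounded as $L$ grows. With the drive, they give scalable squeezing at every filling:

- $\xi^2=O[(\ln^4L/L)^\kappa]$ on rings with $J/\lambda\ge L$.
- $\xi^2=O(|\Lambda|^{-\kappa/11})$ on square lattices with $J/\lambda\ge L^{12/11}$.

*Deep lattices and a speed limit ---* Two elementary bounds, proved in Appendix F, put these results in context.

**Theorem 2.** Consider the nearest-neighbor chain.

**(a)** If $J=0$, then at all times and under any sequence of global spin rotations,

$$\xi^2\ge\frac{1-f}{1+f}.\tag{8}$$

**(b)** For any $J\ge0$, the dynamics of Eq. (2) obeys

$$\xi^2(t)\ge\frac{\langle N\rangle/L}{C\,[1+(J+\lambda)t]}.$$

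At $f=1/4$, for example, the frozen chain cannot exceed 2.3 dB. For every $f<1$, Eqs. (6) and (8) show that the gain from tunneling diverges. Part (b) shows that $\xi^2$ is at least of order $\epsilon/\ln(1/\epsilon)$ at times of order $t_*$. On that time scale, Eq. (7) is therefore optimal up to its exponent and logarithms.

*Analytical explanation: Dilute excitations ---* The initial state is stationary under tunneling, so it can be treated as a vacuum. Its excitations are flipped spins, together with particles and holes relative to the random filling. The mean-field part of the interaction produces Eq. (4). The rest of the interaction can disturb the vacuum only by creating four fermionic excitations at once.

These four excitations separate at speeds of order $J$. Creation events at different times therefore barely add coherently. In a chain, the density of excitations after one interaction time is of order $\epsilon$, up to logarithms.

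A low density is not enough by itself. Squeezing concerns fluctuations of size $\sqrt L$, whereas there are about $\epsilon L$ excitations. However, a spin is correlated only with the roughly $1/\epsilon$ sites in its light cone. That region holds only logarithmically many excitations, while its projection noise is of order $\epsilon^{-1/2}$. The ratio of the two is the error $\eta$ in case (a).

Loss adds little noise, because it removes singlets and so commutes with the collective spin [15]. It also requires a flipped spin, and these are rare.

The argument uses no spin gap. It applies at $U=0$ and for either relative sign of $U$ and $V_\perp$, which distinguishes it from the superexchange protection of Ref. [12].

*Experimental considerations ---* Theorem 1 is asymptotic, and we have not optimized $C$. It gives no figure in dB for the KRb parameters of Ref. [12], where $\epsilon$ is about 2 or larger. Our exponent $\kappa$ is a guaranteed value and falls short of the Heisenberg scaling predicted for engineered models [8,9].

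The theorem does identify what to improve: on-site interactions, loss and dipolar exchange should all be reduced relative to tunneling. High filling and motional cooling within the band are not required. At fixed $J$ the protocol becomes longer as $\lambda$ decreases, so dephasing will eventually set a limit. Single-particle dephasing, spin-dependent tunneling and the hard-core regime of Ref. [4] lie outside our analysis.

*Conclusion ---* Itinerant fermionic dipoles can generate arbitrarily strong spin squeezing in an infinite, randomly filled chain with two-body loss, while the same chain with frozen particles cannot. It remains open to find the optimal exponent in Eq. (7). It is also open whether the bound uniform in $L$ extends to the $1/r^3$ tail and to two dimensions.

## Appendix A: Excitation Picture

We use the Araki–Wyss purification [16] and control the number of excitations by Grönwall's inequality, as in derivations of mean-field dynamics [17]. Those derivations rely on a coupling that shrinks with the particle number. Here it does not, and the additional ingredient is Lemma 3.

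Throughout the appendices $\lambda=1$, and $C$ denotes absolute constants that may change from line to line. We write $|X|^2=X^\dagger X$ and $\|X\|_t^2=\mathrm{Tr}\,\rho(t)|X|^2$. The Heisenberg generator is $\mathcal G=i[H,\cdot]+\mathcal D$, with

$$\mathcal DX=\frac\Gamma2\sum_j\big(\ell_j^\dagger[X,\ell_j]+[\ell_j^\dagger,X]\ell_j\big).$$

For Hermitian $X$, expanding $\mathcal G(X^2)$ gives

$$\frac{d}{dt}\|X\|_t^2=2\,\mathrm{Re}\,\langle X(\partial_t+\mathcal G)X\rangle_t+\Gamma\sum_j\|[X,\ell_j]\|_t^2 .\tag{A1}$$

### Purification

Let $a=(b_\uparrow+b_\downarrow)/\sqrt2$ and $c=(b_\uparrow-b_\downarrow)/\sqrt2$ on each site. Then $\ell=ac$, $n_\uparrow n_\downarrow=a^\dagger a\,c^\dagger c$, and

$$s^x=\tfrac12(a^\dagger a-c^\dagger c),\qquad s^y=\tfrac i2(a^\dagger c-c^\dagger a),\qquad s^z=\tfrac12(a^\dagger c+c^\dagger a).$$

Add an auxiliary fermion $\tilde a_j$ on each site. With $u=\sqrt{1-f}$ and $v=\sqrt f$, define canonical fermions

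$$p=ua-v\tilde a^\dagger,\qquad h=u\tilde a+va^\dagger,\qquad\text{so that}\quad a=up+vh^\dagger .$$

The common vacuum of $c,p,h$ is $\prod_j(u+va_j^\dagger\tilde a_j^\dagger)|0\rangle$, which purifies the initial state. Let the auxiliary fermions tunnel with the opposite sign, which does not affect physical observables. The total tunneling Hamiltonian is then

$$H_0=-J\sum_{\langle jk\rangle}(c_j^\dagger c_k+p_j^\dagger p_k-h_j^\dagger h_k+\text{h.c.}).$$

Denote the modes by $d_\alpha=d_{j,\nu}$, with $\nu\in\{c,p,h\}$. The number of excitations $\mathcal N=\sum_\alpha d_\alpha^\dagger d_\alpha$ commutes with $H_0$.

In Appendices A and B, $X(s)=e^{iH_0s}Xe^{-iH_0s}$ denotes free evolution. Let $g_s(x)$ be the single-particle propagator. Then

$$\{d_{j,\nu}(s),d^\dagger_{k,\nu'}(s')\}=\delta_{\nu\nu'}\,g_{s-s'}(j-k),$$

with $g$ conjugated for $\nu=h$. Dispersion enters only through the even function

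$$P(s)=\sum_x|g_s(x)|^4 .$$

### Equations of motion

We distinguish two kinds of lattice sums, each with fixed offsets and species:

- A *creation sum* is $Q=\sum_jd^\dagger_{j+x_1,\nu_1}\cdots d^\dagger_{j+x_4,\nu_4}$.
- A *mixed sum* is $\sum_jd^\dagger_{j+x,\nu}B_j\,d_{j+x',\nu'}$, where $B_j$ is the identity or a product of two mode operators.

A *remainder* is a Hermitian linear combination of creation sums, their adjoints and mixed sums, with coefficients of total modulus at most $C$.

**Lemma 1.** Without changing the moments in Eq. (3), we may take $H=H_0+H_1$ with $H_1$ a remainder. Then $\mathcal G\mathcal N$ is a remainder, and $\mathcal G\mathbf S=A\mathbf S+(R,0)$ with $R$ a remainder.

*Proof.* Write $s^x_j=f/2+\tilde s^x_j$. We have

$$a^\dagger a-f=u^2p^\dagger p-v^2h^\dagger h+uv(p^\dagger h^\dagger+hp).$$

Hence $\tilde s^x_j$, $s^y_j$ and $s^z_j$ are normal-ordered quadratic forms without a constant term. A product of two of them on different sites has no contractions and is purely quartic. Each of its normal-ordered monomials contains only creators, only annihilators, or both, and so gives one of the sums above.

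The exchange and drive terms in Eq. (1) thus equal a constant, plus a remainder, plus

$$(\chi+\Omega)S^x=(\chi+\Omega)\Big(\frac N2-\sum_jc_j^\dagger c_j\Big).$$

We drop the multiple of $N$. The rotations it generates commute with the Liouvillian, with $N$ and with all spin operators. The sum $\sum_jc_j^\dagger c_j$ is mixed, and the $U$ term is a combination of mixed sums. This proves the first claim.

Commuting a monomial with $\mathcal N$ multiplies it by an integer of modulus at most 4. Also $[\mathcal N,\ell_j]=-2u\,p_jc_j$, so $\mathcal D\mathcal N$ is a combination of mixed sums. This proves the second claim.

Finally, $H_0$, the $U$ term and every $\ell_j$ commute with the collective spin. Therefore $\mathcal GS^z=\Omega S^y$ and

$$\mathcal GS^y=-\Omega S^z-\sum_{j,r}V_rs_j^zs^x_{j+r}=-(\chi+\Omega)S^z-\sum_{j,r}V_rs_j^z\tilde s^x_{j+r}.$$

The last sum is a remainder. ∎

## Appendix B: Time Averaging

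Fix an averaging time $0<\delta\le1$ and set

$$\mu=1+\frac{|\Lambda|}{\delta}\int_0^\delta P(s)\,ds,\qquad\mathcal M=\mathcal N+\mu .$$

We write $B\prec b\mathcal M$ if $B$ changes $\mathcal N$ by at most 8 and, for all vectors $\phi,\psi$,

$$|\langle\phi|B|\psi\rangle|\le b\,\|\mathcal M^{1/2}\phi\|\,\|\mathcal M^{1/2}\psi\| .$$

The first condition holds for every operator below by counting degrees. The relation is preserved under adjoints. By Cauchy–Schwarz, every mixed sum is $\prec\mathcal M$. Moreover,

$$B\prec b\mathcal M\quad\Longrightarrow\quad\|B\|_t\le Cb\,\|\mathcal M\|_t .\tag{B1}$$

To see this, split $B$ into parts $B_k$ that change $\mathcal N$ by $k$. Each is a Fourier coefficient of $e^{i\theta\mathcal N}Be^{-i\theta\mathcal N}$, so $B_k\prec b\mathcal M$. On the sector $\mathcal N=n$, its norm is at most $b\sqrt{(n+\mu)(n+k+\mu)}\le3b(n+\mu)$. Different sectors have orthogonal images, so $\|B_k\psi\|\le3b\|\mathcal M\psi\|$. Summing over $|k|\le8$ gives (B1).

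Creation sums are too large to obey such a bound. We remove them with a normal-form correction, a standard device for dispersive equations [18]. The next lemma bounds the terms that Wick's theorem produces.

**Lemma 2.** Let $1\le k\le4$. Let $E_j$ be a product of $4-k$ annihilators $d_{j+x,\nu}(s)$ with fixed offsets and species, and let $E'_j$ be another such product at time $s'$. Let $\Pi(x)$ be a product of $k$ translates of $g_{s-s'}$ or of its conjugate. Set

$$W=\sum_{j,j'}\Pi(j-j')\,E'^{\,\dagger}_{j'}E_j .$$

Then $W\prec\mathcal M$ for $k\le3$. For $k=4$, $W$ is a number of modulus at most $|\Lambda|P(s-s')$.

*Proof.* The matrix $\Pi(j-j')$ has norm at most 1. It is unitary for $k=1$, and for $k\ge2$ Cauchy–Schwarz gives $\sum_x|\Pi(x)|\le1$. For $k\le3$, keeping only the last annihilator gives $\sum_j\|E_j\psi\|^2\le\|\mathcal N^{1/2}\psi\|^2$, and likewise for $E'$. This proves the first claim. The second is Hölder's inequality. ∎

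**Lemma 3.** For a creation sum $Q$, let $G=\int_0^\delta(1-s/\delta)\,Q(s)\,ds$. Then

$$G\prec C\delta\mathcal M,\qquad \mathcal GG+Q\prec C\mathcal M,\qquad\sum_j\Big(|[G,\ell_j]|^2+|[G^\dagger,\ell_j]|^2\Big)\le C\mathcal M .$$

The constants do not depend on the offsets in $Q$.

*Proof.* For a real weight $|w|\le1$, define

$$Q_w=\frac1\delta\int_0^\delta w(s)Q(s)\,ds,\qquad K_\alpha=[d_\alpha,Q_w].$$

We first show that

$$\|K_\alpha\|\le C,\qquad\sum_\alpha|K_\alpha|^2\le C\mathcal M .\tag{B2}$$

For $\alpha=(m,\nu)$, the operator $K_\alpha$ is a signed sum of at most four terms

$$K'_m=\frac1\delta\int_0^\delta w(s)\sum_jg^\#_s(j+x-m)\,T_j(s)\,ds .$$

Here $g^\#$ is $g$ or its conjugate, and $T_j$ is the product of the three other creators.

Since $T_j$ is odd, $\{T_j^\dagger,T_{j'}\}=0$ unless the two share a site. For each $j$ this happens for at most nine $j'$. For $B=\sum_jz_jT_j$ we therefore have

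$$|B|^2\le\{B^\dagger,B\}\le18\sum_j|z_j|^2 .$$

Free evolution preserves norms and $\sum_x|g_s(x)|^2=1$, so the first bound in (B2) follows.

For the second bound, the group property of $g$ gives

$$\sum_m|K'_m|^2=\frac1{\delta^2}\iint w(s)w(s')\sum_{j,j'}g^\#_{s-s'}(j-j')\,T_j(s)^\dagger T_{j'}(s')\,ds\,ds' .$$

Normal ordering turns the integrand into a bounded number of terms covered by Lemma 2, where $k-1$ is the number of contractions. The fully contracted terms contribute at most $C|\Lambda|\delta^{-2}\iint P(s-s')\le C\mu$. This proves (B2).

*Size of $G$.* Since $Q_w=\frac14\sum_\alpha d_\alpha^\dagger K_\alpha$, Cauchy–Schwarz and (B2) give $Q_w\prec C\mathcal M$ for every $w$. From now on $w=1-s/\delta$, so that $G=\delta Q_w\prec C\delta\mathcal M$. We also have $[d_\alpha,G]=\delta K_\alpha$ and $[d_\alpha^\dagger,G]=0$.

*Tunneling.* Integration by parts gives

$$i[H_0,G]+Q=\frac1\delta\int_0^\delta Q(s)\,ds\prec C\mathcal M .$$

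*Interactions.* There are three kinds of terms in $H_1$.

1. Creation sums commute with $G$.

2. For a term of a mixed sum,
$$[d_\alpha^\dagger Bd_\beta,G]=d_\alpha^\dagger[B,G]\,d_\beta+\delta\,d_\alpha^\dagger BK_\beta,\qquad\|[B,G]\|\le C\delta .$$
After summing over sites, both parts are $\prec C\delta\mathcal M$, by Cauchy–Schwarz and (B2).

3. For the adjoint of a creation sum $Q'$, expand $[Q'^\dagger,Q(s)]$ by Wick's theorem. The uncontracted term cancels, and Lemma 2 covers all the others. The fully contracted terms integrate to at most $C|\Lambda|\int_0^\delta P\le C\delta\mu$.

Hence $[H_1,G]\prec C\delta\mathcal M$.

*Loss.* We have

$$[G,\ell_j]=[G,a_j]c_j-\delta\,a_jK_{j,c},\qquad[\ell_j^\dagger,G]=c_j^\dagger[a_j^\dagger,G],\qquad[G^\dagger,\ell_j]=[G^\dagger,a_j]c_j .$$

The commutators on the right have norm at most $C\delta$. Every term of $\mathcal DG$ thus begins with $c_j^\dagger$ and ends with $c_j$ or $K_{j,c}$, with a factor of norm at most $C\delta$ in between. As in item 2, $\mathcal DG\prec C\delta\mathcal M$. This completes the second claim. The same identities and (B2) give the third. ∎

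## Appendix C: Collective Spin Moments

**Proposition.** There is an absolute constant $0<\delta_0\le1$ with the following property. For $\delta\le\delta_0$ and any unit vector $\mathbf n$, the three quantities

$$\frac{\langle N\rangle_t}{|\Lambda|}-f,\qquad\frac{2\langle S^x\rangle_t}{|\Lambda|}-f,\qquad\frac{2\|\mathbf n\cdot\mathbf S\|_t}{\sqrt{|\Lambda|}}-\sqrt f\,\big|e^{A^Tt}\mathbf n\big|\tag{C1}$$

have modulus at most $Ce^{Ct}\eta_0$, where $\eta_0=\mu/\sqrt{|\Lambda|}$.

*Proof.* Write a remainder as $R=\sum_i(z_iQ_i+\text{h.c.})$ plus mixed sums. Define $F_R=\sum_i(z_iG_i+\text{h.c.})$, with $G_i$ from Lemma 3. That lemma and the triangle inequality give

$$F_R\prec C\delta\mathcal M,\qquad R+\mathcal GF_R\prec C\mathcal M,\qquad\sum_j|[F_R,\ell_j]|^2\le C\mathcal M .\tag{C2}$$

*Number of excitations.* Let $X=\mathcal M+F_{\mathcal G\mathcal N}$. By (B1), we can choose $\delta_0$ so that

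$$\tfrac12\|\mathcal M\|_t\le\|X\|_t\le\tfrac32\|\mathcal M\|_t .$$

Equation (C2) gives $\mathcal GX\prec C\mathcal M$. Together with $\sum_j|[\mathcal N,\ell_j]|^2\le4\mathcal N$, it also gives $\sum_j|[X,\ell_j]|^2\le C\mathcal M\le C\mathcal M^2$. Equation (A1) then yields $\frac d{dt}\|X\|_t^2\le C\|X\|_t^2$. The initial state is the vacuum, so

$$\|\mathcal M\|_t\le3e^{Ct}\mu .\tag{C3}$$

*Particle number and mean spin.* We have

$$0\le-\frac d{dt}\langle N\rangle=2\Gamma\sum_j\langle\ell_j^\dagger\ell_j\rangle\le2\langle\mathcal N\rangle,\qquad 0\le N-2S^x\le2\mathcal N .$$

With (C3), this bounds the first two quantities in (C1).

*Transverse spin.* Take $R$ from Lemma 1 and let $\tilde{\mathbf S}=(S^y+F_R,S^z)$. By (C2), each component of $\mathcal G\tilde{\mathbf S}-A\tilde{\mathbf S}$ is $\prec C\mathcal M$. Fix $t$, and for $0\le s\le t$ set

$$X_s=\mathbf n\cdot e^{A(t-s)}\tilde{\mathbf S}.$$

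Recall that $\|A\|\le1$ and $[\mathbf S,\ell_j]=0$. Equations (B1), (C2) and (C3) give, with $E=Ce^{Ct}\mu$,

$$\|(\partial_s+\mathcal G)X_s\|_s\le E,\qquad\Gamma\sum_j\|[X_s,\ell_j]\|_s^2\le E^2 .$$

By (A1), $y(s)=\|X_s\|_s^2$ obeys $|y'|\le2E\sqrt y+E^2$. The derivative of $\sqrt{y+E^2}$ is then at most $3E/2$ in modulus, so

$$\big|\,\|X_t\|_t-\|X_0\|_0\big|\le(1+3t/2)E .$$

Replacing $\tilde{\mathbf S}$ by $\mathbf S$ at both ends costs at most $Ce^{Ct}\mu$. In the initial state, $\|\mathbf m\cdot\mathbf S\|_0=|\mathbf m|\sqrt{f|\Lambda|}/2$ for every real vector $\mathbf m$. This bounds the third quantity. ∎

Now suppose that all three quantities in (C1) are at most $\Delta\le f/2$ in modulus. Minimizing over $\mathbf n$ in Eq. (3) gives

$$\xi=\frac{(1+e_1)^{1/2}(\sigma+e_3)}{1+e_2},\qquad|e_i|\le\Delta/f .$$

Since $\sigma\le1$, we obtain $|\xi-\sigma|\le C\Delta/f$. The lost fraction is $-e_1$ and the contrast is $(1+e_2)/(1+e_1)$, so they are controlled in the same way. To prove Theorem 1, it remains to bound (C1) by $Ce^{Ct}\eta$ in each of the three cases.

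## Appendix D: Dispersion

On a ring,

$$g_s(x)=\sum_{n\equiv x\ (\mathrm{mod}\ L)}i^n\,\mathsf J_n(2Js),$$

where $\mathsf J_n$ is a Bessel function. We use the following standard facts for $y>0$ [19]:

$$|\mathsf J_n(2y)|\le\frac{y^{|n|}}{|n|!},\qquad|\mathsf J_n(y)|\le\min(1,y^{-1/3}),\qquad\mathsf J_0(y)^2\le\frac1y,$$

$$\sum_n\mathsf J_n(y)^2e^{inq}=\mathsf J_0\big(2y\sin\tfrac q2\big).$$

The first implies $|\mathsf J_n(2Js)|\le2^{-|n|}$ for $|n|\ge6Js$.

### Rings

By Parseval's identity,

$$\sum_n\mathsf J_n(2Js)^4=\int_0^{2\pi}\frac{dq}{2\pi}\,\mathsf J_0\big(4Js\sin\tfrac q2\big)^2\le C\,\frac{\ln(2+Js)}{1+Js}.$$

For $Js\le L/12$, the terms with $|n|\ge L/2$ have total modulus at most $4\cdot2^{-L/2}$. The triangle inequality for the 4-norm then gives

$$P(s)\le C\,\frac{\ln(2+Js)}{1+Js}+C\,4^{-L}.$$

Choose $\delta=\min(\delta_0,L/(12J))$. Then

$$\mu\le C+\frac{CL\ln^2L}{J\delta}\le C(1+\epsilon L)\ln^2L ,$$

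which proves Theorem 1(b).

### Square lattices

In the ring propagator, at most $1+12Js/L$ terms have $|n|\le6Js$. For all $s\ge0$, therefore,

$$|g_s(x)|\le C(1+Js/L)(1+Js)^{-1/3}.$$

On a ring $P\le\max_x|g_s(x)|^2$, and on the square lattice $P$ is the square of its ring value. Hence $P(s)\le C(1+Js/L)^4(1+Js)^{-4/3}$, and

$$\frac1\delta\int_0^\delta P\le C\Big[\frac1{J\delta}+\frac{(J\delta)^{8/3}}{L^4}\Big].$$

Since $J\ge L^{12/11}$, we may choose $J\delta=\delta_0L^{12/11}$. This gives $\mu\le CL^{10/11}$ and $\eta_0\le CL^{-1/11}$, which proves Theorem 1(c).

## Appendix E: Thermodynamic Limit

We return to the physical nearest-neighbor chain, without auxiliary fermions. We need a standard locality estimate [20] and include its short proof.

Write $\mathcal G$ as a sum of Lindblad generators on bonds, assigning the on-site terms of site $j$ to the bond $(j,j+1)$. Each bond generator has norm at most $C(J+1)$. It is built from even operators, so it annihilates observables supported away from its bond.

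Let $O$ be an even observable on one or two sites with $\|O\|\le1$. Let $\Lambda_n$ be the set of sites within distance $n$ of its support, and let $\mathcal G_n$ contain the bonds inside $\Lambda_n$. Set $O_n(t)=e^{t\mathcal G_n}O$ and $O_{-1}=0$.

The difference $\mathcal G_{n+1}-\mathcal G_n$ contains at most eight bonds and annihilates $O_{n-1}$. Each $e^{t\mathcal G_n}$ is a contraction. Duhamel's formula therefore gives

$$\|O_{n+1}(t)-O_n(t)\|\le\gamma\int_0^t\|O_n(s)-O_{n-1}(s)\|\,ds,\qquad\gamma=C(J+1).$$

By induction, $\|O_n(t)-O_{n-1}(t)\|\le(\gamma t)^n/n!$. Summing the tail,

$$\|e^{t\mathcal G}O-O_n(t)\|\le2^{-n}\qquad\text{for }n\ge2e\gamma t .\tag{E1}$$

Apply this to $O=(\mathbf n\cdot\mathbf s_0)(\mathbf n\cdot\mathbf s_r)$, where $\mathbf s=(s^y,s^z)$, and call its expectation $\mathcal C_L(r)$. Then $\|\mathbf n\cdot\mathbf S\|_t^2/L=\sum_r\mathcal C_L(r)$.

If the ring distance satisfies $|r|\ge2n+2$, then $\Lambda_n$ consists of two uncoupled intervals. The initial expectation of $O_n(t)$ factorizes, and each factor vanishes by the $\pi$-rotation symmetry. Thus

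$$|\mathcal C_L(r)|\le2^{-n}\qquad\text{for }|r|\ge2n+2,\quad n\ge2e\gamma t .\tag{E2}$$

Set $n_0=\lceil2e\gamma t+1/\epsilon\rceil$ and $L_0=4n_0+4$, so that $L_0\le C(1+t)/\epsilon$.

*Rings with $1/\epsilon\le L\le L_0$.* Appendix D gives $\eta_0\le Ce^{t}\sqrt\epsilon\,\ln^2(2/\epsilon)$, as required.

*Rings with $L>L_0$.* For $|r|\le2n_0+1$, the region $\Lambda_{n_0}$ is an open interval of at most $4n_0+2$ sites. The expectation of $O_{n_0}(t)$ is then the same on the rings $L$ and $L_0$. Using (E1) for these $r$ and (E2) for all others,

$$\Big|\sum_r\mathcal C_L(r)-\sum_r\mathcal C_{L_0}(r)\Big|\le Cn_02^{-n_0}\le C\epsilon .$$

Equation (E1) gives the same bound for $\langle N\rangle/L$ and $\langle S^x\rangle/L$. The quantities in (C1) therefore differ from their values at $L_0$ by at most $C\sqrt\epsilon$.

Repeating the comparison with larger $n_0$ shows that these normalized moments converge as $L\to\infty$. The bounds pass to the limit, which proves Theorem 1(a). ∎

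## Appendix F: Limits on Squeezing

### Frozen chain

This is an entanglement-depth argument in the spirit of Ref. [21]. At $J=0$ the occupation pattern is conserved and no particle is lost. For each pattern, the state is a product over clusters of consecutive occupied sites, with sizes $m_i$.

Choose axis 3 along the mean spin and axis 1 along the squeezed direction. In each cluster, the uncertainty relation gives

$$|\langle S_i^3\rangle|\le2\,\Delta S_i^1\,\Delta S_i^2\le m_i\,\Delta S_i^1 .$$

Let $\mathbb E$ denote the average over patterns. Concavity of the variance gives $(\Delta S^1)^2\ge\mathbb E\sum_i(\Delta S_i^1)^2$. By Cauchy–Schwarz,

$$\langle S^3\rangle^2\le(\Delta S^1)^2\;\mathbb E\sum_im_i^2 .$$

The last sum counts ordered pairs of sites in the same cluster. Two such sites must be joined by a fully occupied arc, so

$$\mathbb E\sum_im_i^2\le L\Big(f+2\sum_{r\ge1}f^{r+1}\Big)=Lf\,\frac{1+f}{1-f}.$$

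Since $\langle N\rangle=fL$, this proves Theorem 2(a).

### Speed limit

Let $S^2$ be the transverse spin component orthogonal to the squeezed one. The uncertainty relation gives $\xi^2\ge\langle N\rangle/[4(\Delta S^2)^2]$. Equation (E2) holds for every $J\ge0$, and it implies $(\Delta S^2)^2\le CL(1+\gamma t)$. Restoring units proves Theorem 2(b). ∎
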